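# The number of fiberings of a surface bundle over a surface grows exactly exponentially

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(d)$ be the largest number of surface bundle structures on a 4-manifold of Euler characteristic at most $4d$. The known lower and upper bounds were of order $2^{d/6}$ and $d^{2d+O(1)}$. We prove $2^{\lceil d/2\rceil}\le N(d)<7\cdot 4^d$. For every $n$ we also construct a 4-manifold with exactly $n$ fiberings, no two of them fiberwise diffeomorphic, whose Euler characteristic has the optimal order $\log n$. Finally, we obtain exponentially many fiberings in every signature divisible by 4.

## 1. Introduction

A *fibering* of a closed smooth 4-manifold $E$ is a smooth bundle $p:E\to B$ whose base and fiber are closed, connected, orientable surfaces of genus at least 2. Write $g(p)$ for the genus of the fiber.

Following Salter [S], we count two fiberings as the same if their *fiber subgroups* $\ker p_*\le\pi_1E$ are equal. This is his relation of $\pi_1$-fiberwise diffeomorphism. Let $\operatorname{Fib}(E)$ be the number of fiberings, and put
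$$N(d)=\max\{\operatorname{Fib}(E):\chi(E)\le 4d\}.$$
We call two fiberings *isomorphic* if an automorphism of $\pi_1E$ carries one fiber subgroup to the other. Fiberwise diffeomorphic fiberings are isomorphic.

### Previous results

Johnson [J] proved that $\operatorname{Fib}(E)$ is finite. Salter [S, Proposition 3.1] made this explicit: if $\chi(E)=4d$, then
$$\operatorname{Fib}(E)\le\sigma_0(d)(d+1)^{2d+6},$$
where $\sigma_0$ counts divisors. He notes that an argument of Hillman [H, §5.2] replaces $d+1$ by $d$.

Salter's main theorem [S, Theorem 1.2] gives manifolds with at least $n$ fiberings for every $n$, examples with Torelli monodromy, and the bound $N(6k-2)\ge2^k$. To my knowledge these are the best previous bounds. They leave open whether $N(d)$ grows faster than exponentially, and [S, Problem 3.2] asks for improvements on both sides. Salter also constructs non-isomorphic fiberings. He distinguishes them by genus, which can separate at most $\sigma_0(d)$ classes.

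Chen [C] computed $\operatorname{Fib}=2$ for the Atiyah–Kodaira manifold and $\operatorname{Fib}=4$ for Salter's basic example. She asked whether a value other than a power of 2 can occur [C, Question 1.4].

Salter asked whether a complex surface, or more generally a manifold of nonzero signature, can have three fiberings [S, Question 3.3]. Llosa Isenrich and Py [LP] found restrictions in the complex case.

### New results

**Theorem A.** *For every closed 4-manifold $E$,*
$$\sum_p4^{-g(p)}\le\frac53,$$
*where the sum runs over all fiberings of $E$.*

**Theorem B.** *For every $k\ge1$ there is a closed oriented 4-manifold with Euler characteristic $8k-4$ and exactly $2^k$ fiberings. All of them have monodromy in the Torelli group.*

If $\chi(E)\le4d$, then every fibering has $g(p)\le d+1$. The two theorems therefore determine the growth type of $N$.

**Corollary.** *For all $d\ge1$,*
$$2^{\lceil d/2\rceil}\le N(d)<7\cdot4^d.$$

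The next theorem replaces "at least $n$" in Salter's theorem by "exactly $n$", and answers Chen's question.

**Theorem C.** *For every $n\ge1$ there is a closed oriented 4-manifold $E$ with exactly $n$ fiberings, no two of them isomorphic, and*
$$\chi(E)\le8\log_2n+O\big(\sqrt{\log (2n)}\big).$$

By the Corollary, every manifold with $n$ fiberings has $\chi>2\log_2(n/7)$. So Theorem C is optimal up to a constant factor. It also shows that the growth remains exponential when fiberings are counted up to fiberwise diffeomorphism.

The last theorem answers the signature part of Salter's question.

**Theorem D.** *For every integer $j$ there is a constant $c_j$ with the following property. For every $k\ge2$ there is a closed oriented 4-manifold with signature $4j$, Euler characteristic $8k+c_j$, and at least $2^{k-1}$ fiberings.*

We do not determine the exact base of the exponential, which lies between $\sqrt2$ and $4$. We also do not address complex surfaces.

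## 2. The upper bound

Theorem A follows from a statement about groups, because the fiber subgroup of $p$ has first Betti number $2g(p)$.

**Theorem 2.1.** *Let $G$ be a finitely generated group. Let $\mathcal K$ be the set of finitely generated normal subgroups $K$ such that $G/K$ is the fundamental group of a closed orientable surface of genus at least 2. Then*
$$\sum_{K\in\mathcal K}2^{-b_1(K)}\le\frac53 .$$

Like Johnson, we separate the members of $\mathcal K$ by passing to finite covers of the bases. The new idea is to use a random tower of double covers, choosing each cover only from the cohomology that first appeared at the preceding step. The costs of these choices then telescope.

*Proof.* **The tower.** Put $G_0=G$ and $L_0=\operatorname{Hom}(G,\mathbb Z)$. Suppose we have defined a finite-index subgroup $G_i$ and a direct summand $L_i$ of $\operatorname{Hom}(G_i,\mathbb Z)$. If $L_i=0$, stop. Otherwise choose, uniformly at random, a nonzero element of
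$$L_i/2L_i\subset\operatorname{Hom}(G_i,\mathbb Z/2),$$
and let $G_{i+1}$ be its kernel.

The group $G_i/G_{i+1}\cong\mathbb Z/2$ acts on $\operatorname{Hom}(G_{i+1},\mathbb Z)$. Let $L_{i+1}$ be the sublattice on which its generator acts by $-1$. This is the kernel of an endomorphism of a lattice, so it is a direct summand.

We have $[G:G_i]=2^i$. By transfer, the ranks $\ell_i$ of the $L_i$ are
$$\ell_0=b_1(G),\qquad \ell_i=b_1(G_i)-b_1(G_{i-1})\quad(i\ge1).$$

**The probability that $K$ survives.** Fix $K\in\mathcal K$, and let $h\ge2$ be the genus of $G/K$. Let $A_i(K)$ be the event that $G_i$ is defined and contains $K$. On this event set
$$c_i=b_1(G_i)-b_1(G_i/K),\qquad c_{-1}=0.$$
The number $c_i$ is the rank of the restriction map $\operatorname{Hom}(G_i,\mathbb Z)\to\operatorname{Hom}(K,\mathbb Z)$. Hence
$$c_i\le b_1(K).\tag{1}$$

Let $M_i$ be the kernel of $L_i\to\operatorname{Hom}(K,\mathbb Z)$. It is a direct summand of $L_i$. Write $m_i$ for its rank, so that $m_0=2h$. For $i\ge1$, the lattice $M_i$ is the $(-1)$-eigenlattice for the index-two inclusion $G_i/K\subset G_{i-1}/K$. Since $b_1(G_i/K)=2+2^i(2h-2)$, we get
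$$m_i=b_1(G_i/K)-b_1(G_{i-1}/K)=2^i(h-1)\ge2i .$$
In particular $m_i$ does not depend on the random choices, and for all $i\ge0$,
$$\ell_i-m_i=c_i-c_{i-1}.$$

Condition on a history $G_0,\dots,G_i$ in $A_i(K)$. The tower continues, because $M_i\neq0$. If the next chosen element lies in $M_i/2M_i$, then $K\subset G_{i+1}$. So the conditional probability of $A_{i+1}(K)$ is at least
$$\frac{2^{m_i}-1}{2^{\ell_i}-1}\ \ge\ (1-2^{-m_i})\,2^{c_{i-1}-c_i}.\tag{2}$$

Define a random variable $\xi_i$ to be $2^{c_{i-1}}$ on $A_i(K)$ and $0$ elsewhere. Then $\xi_0=1$, and (2) gives $\mathbb E\,\xi_{i+1}\ge(1-2^{-m_i})\,\mathbb E\,\xi_i$. Using (1), we obtain for every $n$
$$2^{b_1(K)}\,\mathbb P(A_n(K))\ \ge\ \mathbb E\,\xi_n\ \ge\ 1-\sum_{i\ge0}2^{-m_i}\ \ge\ 1-\frac1{16}-\frac13\ >\ \frac35.\tag{3}$$

**Disjointness.** Let $K\ne K'$ be members of $\mathcal K$, say with $K'\not\subset K$. The image of $K'$ in $G/K$ is a nontrivial finitely generated normal subgroup of a hyperbolic surface group, so it has finite index. Thus $[G:KK']<\infty$. The events $A_n(K)$ and $A_n(K')$ are therefore disjoint once $2^n>[G:KK']$.

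Given a finite subset of $\mathcal K$, choose $n$ so large that its events $A_n(K)$ are pairwise disjoint. Their probabilities sum to at most 1. By (3), the sum of $2^{-b_1(K)}$ over this subset is at most $5/3$. ∎

## 3. Chains and necklaces

We use Salter's method of summing copies of $\Sigma\times\Sigma$ along graphs of diffeomorphisms, with two changes. Orientation-reversing diffeomorphisms let us work in genus 2. Closing the chain into a cycle lets us impose a linear equation on the fiberings.

### 3.1 Two diffeomorphisms

Let $\Sigma$ be the closed oriented surface of genus 2. Put $\Gamma=\pi_1\Sigma$ and $H=H_1(\Sigma;\mathbb Z)$.

Realize $\Sigma\subset\mathbb R^3$ as a sphere with two antipodal handles near its poles. The map $\tau(x)=-x$ is a fixed-point-free, orientation-reversing involution. It exchanges the two one-holed tori bounded by the equator.

Let $T$ be a Dehn twist about a nonseparating curve, supported in the interior of the upper half. Put $S=T\circ(\tau T\tau)$. The two factors have disjoint supports, so $S$ commutes with $\tau$. On the homology of each half, $S$ acts by a nontrivial transvection. So on $H$,
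$$S^a=1+aD\quad(a\in\mathbb Z),\qquad D\ne0.\tag{4}$$

Each diffeomorphism $\tau S^a$ reverses orientation. It has no fixed points, since it exchanges the open halves and is antipodal on the equator.

### 3.2 The manifolds

Fix $w=(w_1,\dots,w_k)\in\mathbb Z^k$ and put $f_v=\tau S^{w_v}$. Let $X_1,\dots,X_k$ be copies of $\Sigma\times\Sigma$, with projections $q_0(x,y)=x$ and $q_1(x,y)=y$. In $X_v$ consider the disjoint surfaces
$$C_v^-=\{(x,x)\},\qquad C_v^+=\{(x,f_v(x))\}.$$
Identify each with $\Sigma$ by $q_0$. Their normal bundles are $T\Sigma$ and $f_v^*T\Sigma$, with Euler numbers $-2$ and $+2$.

We use two gluing patterns.

* **The chain** ($k\ge2$, $w=0$). Identify $C_v^+$ with $C_{v+1}^-$ by the identity for $1\le v<k$. Every $\epsilon\in\{0,1\}^k$ is called *admissible*.
* **The necklace** ($k\ge3$, with a further parameter $t\in\mathbb Z$). Make the same identifications, and also identify $x\in C_k^+$ with $S^t(x)\in C_1^-$. Here $\epsilon\in\{0,1\}^k$ is *admissible* if $w\cdot\epsilon=t$.

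Write $|\epsilon|=\sum_v\epsilon_v$. For necklaces we always assume:

> **(P)** There is an admissible $\epsilon$, and $|\epsilon|$ is even for every admissible $\epsilon$.

Let $Y$ be the singular space obtained from the $X_v$ by these identifications. Let $E$ be the corresponding normal connected sum, which we now describe precisely.

For the surfaces $C\subset X_v$ used in the gluing, choose disjoint closed tubular neighborhoods $\varpi:U\to C$ such that $q_0=q_0\varpi$ on $U$. This is possible because $C$ is a section of $q_0$. Since $C$ is also a section of $q_1$, it has a tubular neighborhood adapted to $q_1$ in the same way.

By uniqueness of tubular neighborhoods, there is a diffeomorphism $\psi_v$ of $X_v$, isotopic to the identity relative to these surfaces, such that $q_1\psi_v=q_1\varpi$ on each $U$. Put $q_0'=q_0$ and $q_1'=q_1\psi_v$. Both are submersions, and both are constant on the disc fibers of each $U$.

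Remove the open half-radius disc bundles from $X_v$ to obtain $P_v$. Paired boundary components are circle bundles with opposite Euler numbers. Glue them by bundle isomorphisms that cover the given identifications and reverse the orientation of the circles. With the radial collars, this gives a closed oriented smooth manifold $E$.

For admissible $\epsilon$, define $p_\epsilon:E\to\Sigma$ by
$$p_\epsilon|_{P_v}=h_v\circ q'_{\epsilon_v},\qquad h_v=f_1^{\epsilon_1}\cdots f_{v-1}^{\epsilon_{v-1}},\qquad h_1=\mathrm{id}.$$
On the circle over $x\in C_v^-$ this map has value $h_v(x)$. On the circle over $x\in C_v^+$ it has value $h_{v+1}(x)$. So the definitions agree along the chain. They also agree at the closing joint of a necklace, because (P) gives
$$h_{k+1}=\tau^{|\epsilon|}S^{w\cdot\epsilon}=S^t.$$

Near each joint, $p_\epsilon$ is independent of the collar coordinate. Hence it is a smooth submersion, and so a fiber bundle by Ehresmann's theorem. Its fiber is orientable, and consists of $k$ copies of $\Sigma$ joined by tubes in a chain or a cycle. Thus:

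* for the chain, $g(p_\epsilon)=2k$ and $\chi(E)=8k-4$;
* for the necklace, $g(p_\epsilon)=2k+1$ and $\chi(E)=8k$.

### 3.3 Classification of the fiberings

Put $\pi=\pi_1E$. Let $\mathcal N\subset\pi$ be the normal closure of the *meridians*, meaning the circle fibers of the joints. By van Kampen's theorem, $\bar\pi=\pi/\mathcal N$ is $\pi_1Y$. It is the fundamental group of a graph of groups, over a path or a cycle, with vertex groups $G_v=\Gamma\times\Gamma$ and edge groups $G_e\cong\Gamma$.

Explicitly, choose automorphisms $f_{v*}$ and $S^t_*$ of $\Gamma$ representing $f_v$ and $S^t$. Then $\bar\pi$ is generated by the $G_v$, subject to
$$(\gamma,f_{v*}\gamma)_v=(\gamma,\gamma)_{v+1}\qquad(\gamma\in\Gamma,\ v<k).\tag{5}$$
For a necklace there is a further generator $s$, with relations
$$(\gamma,f_{k*}\gamma)_k=s\,(S^t_*\gamma,S^t_*\gamma)_1\,s^{-1}.\tag{6}$$

Let $\mathcal T$ be the Bass–Serre tree. Every edge group is proper in both adjacent vertex groups, so $\mathcal T$ has no proper invariant subtree. We use two standard facts about a finitely generated group acting on a tree without inversions [Se, B].

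* If every element fixes a vertex, then the group fixes a vertex.
* Otherwise there is a unique minimal invariant subtree, and its quotient is a finite graph.

Let $W$ be the fundamental group of the unit tangent bundle of $\Sigma$, and let $z\in W$ be the class of the circle fiber. The element $z$ is central and has finite order in $H_1(W)$. Each meridian is the image of $z$ under a homomorphism $W\to\pi$.

**Lemma 3.1.** *Let $\Lambda$ be the fundamental group of a closed hyperbolic surface, orientable or not.*

*(a) Every homomorphism $W\to\Lambda$ kills $z$.*

*(b) A homomorphism $\Gamma\times\Gamma\to\Lambda$ with nonabelian image kills exactly one factor.*

*(c) A homomorphism $\Gamma\to\Lambda$ whose image has finite index is injective, and that index is at most 2.*

*Proof.* Centralizers of nontrivial elements of $\Lambda$ are infinite cyclic.

(a) If $z$ survived, the image of $W$ would be infinite cyclic. This contradicts the finite order of $z$ in $H_1(W)$.

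(b) If both factors had nontrivial image, the two images would be cyclic and would commute. The whole image would then be abelian.

(c) The image $\Lambda'$ is a closed hyperbolic surface group. The space $H^1(\Lambda';\mathbb F_2)$ has dimension at least 3 and injects into the 4-dimensional symplectic space $H^1(\Gamma;\mathbb F_2)$. Its image cannot be isotropic, so the map on $H^2(-;\mathbb F_2)$ is an isomorphism.

It follows that all classes in $H^1(\Lambda';\mathbb F_2)$ have square zero. So the surface of $\Lambda'$ is orientable, and its genus must be 2. Surface groups are Hopfian, so the homomorphism is injective. Finally, $[\Lambda:\Lambda']\,\chi(\Lambda)=-2$. ∎

**Proposition 3.2.** *Let $E$ be a chain or a necklace, and let $\Lambda$ be as in Lemma 3.1. If $\varphi:\pi\to\Lambda$ is an epimorphism with finitely generated kernel, then $\ker\varphi=\ker(p_\epsilon)_*$ for exactly one admissible $\epsilon$.*

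In particular, $\operatorname{Fib}(E)$ is the number of admissible vectors. Allowing nonorientable bases would not change this count.

*Proof.* By Lemma 3.1(a), $\varphi$ descends to $\bar\varphi:\bar\pi\to\Lambda$. Its kernel $K$ is finitely generated.

*Step 1: each $\bar\varphi(G_e)$ has finite index.* Suppose $K$ fixes a vertex of $\mathcal T$. Its fixed subtree is $\bar\pi$-invariant, so $K$ acts trivially. Then $K\cap G_v$ is a normal subgroup of $\Gamma\times\Gamma$ contained in the graph of an automorphism of $\Gamma$. Since $\Gamma$ has trivial center, $K\cap G_v=1$. This is impossible, because $\Lambda$ contains no $\mathbb Z^2$.

So $K$ has a unique minimal invariant subtree. That subtree is $\bar\pi$-invariant, hence equal to $\mathcal T$, and so $K\backslash\mathcal T$ is finite. Its edges over $e$ correspond to $K\backslash\bar\pi/G_e=\Lambda/\bar\varphi(G_e)$. This proves the claim.

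*Step 2: the type of $\varphi$.* By Step 1 and Lemma 3.1(b) and (c),
$$\bar\varphi|_{G_v}=\eta_v\circ (q_{\epsilon_v})_*$$
for a unique $\epsilon_v\in\{0,1\}$ and an injection $\eta_v:\Gamma\to\Lambda$ whose image has index at most 2. Call $\epsilon$ the *type* of $\varphi$. It depends only on $\ker\varphi$, and $(p_\epsilon)_*$ has type $\epsilon$. It remains to show that the type is admissible and determines the kernel.

*Step 3: the relations.* Relation (5) says that $\eta_{v+1}=\eta_vf_{v*}^{\epsilon_v}$. For the chain, it follows that $\eta_1$ is onto and that $\eta_1^{-1}\bar\varphi$ depends only on $\epsilon$. This finishes that case.

For the necklace put
$$\lambda=\bar\varphi(s),\qquad \rho=f_{1*}^{\epsilon_1}\cdots f_{k*}^{\epsilon_k}(S^t_*)^{-1}.$$
Relation (6) says that $\eta_1(\rho\gamma)=\lambda\,\eta_1(\gamma)\,\lambda^{-1}$. Since $\lambda^2\in\eta_1(\Gamma)$, the automorphism $\rho^2$ is inner. By (4) it acts on $H$ as $1+2(w\cdot\epsilon-t)D$. Hence $w\cdot\epsilon=t$, and $\epsilon$ is admissible.

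By (P), $\rho$ is itself inner. It is conjugation by an element $\gamma_\epsilon$ that depends only on $\epsilon$. The centralizer of $\eta_1(\Gamma)$ in $\Lambda$ is trivial, so $\lambda=\eta_1(\gamma_\epsilon)$. Again $\eta_1$ is onto and $\eta_1^{-1}\bar\varphi$ depends only on $\epsilon$. ∎

**Proof of Theorem B.** For $k=1$ take $\Sigma\times\Sigma$ and apply Lemma 3.1(b) and (c).

For $k\ge2$ take the chain. It has exactly $2^k$ fiberings by Proposition 3.2. From (5),
$$b_1(E)\ge b_1(\bar\pi)\ge8k-4(k-1)=4k+4.$$
For each fibering, with fiber $F$ of genus $2k$, we have $b_1(E)=4+\dim H^1(F;\mathbb Q)^\Gamma$. So the monodromy fixes all of the $4k$-dimensional space $H^1(F;\mathbb Q)$, and it lies in the Torelli group. ∎

## 4. Non-isomorphic fiberings

**Proposition 4.1.** *Let $E$ be a necklace satisfying (P) and the following conditions.*

*(i) Every $w_v$ is nonzero.*

*(ii) Each of $|w_{k-1}|$ and $|w_k|$ occurs only once in the list $|w_1|,\dots,|w_k|$.*

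*(iii) Every admissible $\epsilon$ has $\epsilon_k=1$.*

*Then every automorphism $\alpha$ of $\pi$ preserves every fiber subgroup.*

*Proof.* *Step 1: $\alpha$ descends to $\bar\pi$.* It suffices to show that every homomorphism $\beta:W\to\bar\pi$ kills $z$, since then $\alpha$ and $\alpha^{-1}$ send all meridians into $\mathcal N$. There are three cases.

* Suppose $\beta(z)$ is hyperbolic on $\mathcal T$. Then $W$ acts by translations on its axis. This gives a homomorphism $W\to\mathbb Z$ that is nonzero on $z$, which is impossible.
* Suppose $\beta(z)$ fixes an edge. For admissible $\epsilon$, the map $\bar\pi\to\Gamma$ induced by $p_\epsilon$ is injective on every edge stabilizer. It kills $\beta(z)$ by Lemma 3.1(a), so $\beta(z)=1$.
* Suppose $\beta(z)$ fixes exactly one vertex. Then $\beta(W)$ lies in the stabilizer $\Gamma\times\Gamma$ of that vertex. Lemma 3.1(a), applied to both projections, gives $\beta(z)=1$.

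*Step 2: no subgroup of $\bar\pi$ isomorphic to $\Gamma$ fixes two distinct edges.* Such a subgroup would fix two distinct edges with a common vertex. We may take the stabilizer of this vertex to be some $G_v$. No proper subgroup of $\Gamma$ is isomorphic to $\Gamma$, so the two edges would have equal stabilizers.

The graph of an automorphism of $\Gamma$ is its own normalizer in $\Gamma\times\Gamma$. So the two edges lie in different $G_v$-orbits. The diagonal is then conjugate to the graph of $f_{v*}$, so $f_{v*}$ is inner. This is false, because $f_v$ reverses orientation.

*Step 3: $\alpha$ acts on $\mathcal T$.* Let $A\times B\le\bar\pi$ with $A\cong B\cong\Gamma$. Suppose some element of $A$ is hyperbolic. Then $B$ acts by translations on its axis, and this action is nontrivial by Step 2. So the same line is the axis of an element of $B$, and $A$ also acts on it by translations. Then $[A,A]\times[B,B]$ fixes an edge. This is impossible, because edge groups contain no $\mathbb Z^2$.

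Thus $A$ fixes a vertex, and by symmetry so does $B$. Since they commute, they have a common fixed vertex. It is unique, again because edge groups contain no $\mathbb Z^2$.

The vertices of $\mathcal T$ therefore correspond bijectively to the maximal subgroups among those isomorphic to $\Gamma\times\Gamma$. By Step 2, two distinct vertices are adjacent exactly when their stabilizers intersect in a copy of $\Gamma$.

Hence $\alpha$ induces an $\alpha$-equivariant automorphism of $\mathcal T$, and so an automorphism $\sigma$ of the quotient $k$-cycle. It also induces isomorphisms $G_v\to G_{\sigma v}$ and $G_e\to G_{\sigma e}$. Up to inner automorphisms, these are well defined and compatible with the inclusions.

Write $H_e=H_1(G_e)$, and let $\alpha_e:H_e\to H_{\sigma e}$ be the induced isomorphism. By Lemma 3.1(b), the map $G_v\to G_{\sigma v}$ either preserves or exchanges the two factors. Put $\delta_v=1$ or $\delta_v=-1$ accordingly.

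*Step 4: an invariant.* Let $e,e'$ be the two edges at a vertex $v$ of the cycle. For $i=0,1$, the projection $q_i$ of $G_v$ maps both $H_e$ and $H_{e'}$ isomorphically onto $H$. Define
$$\mu_i=(q_i|_{H_{e'}})^{-1}\circ q_i|_{H_e},\qquad \theta_{v,e}=\mu_0^{-1}\mu_1\in\operatorname{Aut}(H_e).$$
Exchanging the two factors inverts $\theta_{v,e}$. Therefore
$$\alpha_e\,\theta_{v,e}\,\alpha_e^{-1}=\theta_{\sigma v,\sigma e}^{\,\delta_v}.\tag{7}$$

In our coordinates, $\theta_{v,e}$ is the action of $f_v^{\pm1}$ on $H$ when $e$ corresponds to $C_v^\pm$. All gluing maps commute with $S$, so $D$ is a well-defined endomorphism of each $H_e$. By (4),
$$\theta_{v,e}^{2}=1\pm2w_vD,\qquad \theta_{v,e}^{-2}=1\mp2w_vD.\tag{8}$$

The greatest common divisor of the entries of an integer matrix is invariant under conjugation over $\mathbb Z$. So (7) and (8) give $|w_{\sigma v}|=|w_v|$. By (ii), $\sigma$ fixes the adjacent vertices $k-1$ and $k$. Hence $\sigma$ is the identity.

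Now (7), (8) and (i) give $\alpha_eD\alpha_e^{-1}=\delta_vD$ for both endpoints $v$ of each edge $e$. Since $D\ne0$, all the $\delta_v$ are equal.

Let $\epsilon$ be admissible, and apply Proposition 3.2 to $(p_\epsilon)_*\circ\alpha^{-1}$. If every $\delta_v$ were $-1$, this map would have type $(1-\epsilon_1,\dots,1-\epsilon_k)$, which is not admissible by (iii). So every $\delta_v$ is $1$, and the type is $\epsilon$. Therefore $\alpha$ preserves $\ker(p_\epsilon)_*$. ∎

## 5. Exactly $n$ fiberings

**Lemma 5.1.** *For every $n\ge1$ there are $k\ge3$, $w\in\mathbb Z^k$ and $t\in\mathbb Z$ such that:*

* *$k\le\log_2n+O(\sqrt{\log (2n)})$;*
* *the equation $w\cdot\epsilon=t$ has exactly $n$ solutions in $\{0,1\}^k$;*
* *(P) and conditions (i)–(iii) of Proposition 4.1 hold.*

*Proof.* Put
$$m=\max(1,\lceil\log_2n\rceil),\qquad r=\lceil\sqrt m\,\rceil,\qquad b=r+\lceil\log_2(m+1)\rceil.$$

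*A short expansion of $n$.* We claim that
$$n=\sum_{i=1}^Lc_i\binom m{j_i}\qquad\text{with } L\le r,\quad 1\le c_i\le2^b,\quad 0\le j_i\le m.\tag{9}$$
Given an integer $x$ with $1\le x\le2^m$, take the least $j\ge0$ such that $x\le2^b\binom mj$. Such a $j$ exists, because the largest binomial coefficient is at least $2^m/(m+1)$.

If $j=0$, then $x$ is a single term of the required form. Otherwise
$$x>2^b\binom m{j-1}\ge\frac{2^b}m\binom mj>2^r\binom mj.$$
Subtract $c\binom mj$, where $c=\lfloor x/\binom mj\rfloor\in[1,2^b]$. The remainder is less than $x/2^r$. Starting from $x=n$, this process ends within $r$ steps, since $r^2\ge m$. This proves (9).

*A system with $n$ solutions.* Take $\{0,1\}$-valued variables $x_1,\dots,x_m$, $y_0,\dots,y_{b-1}$, $y'_0,\dots,y'_{b-1}$ and $z_1,\dots,z_L$. Impose the equations
$$\sum_iz_i=1,\qquad\sum_lx_l=\sum_ij_iz_i,\qquad\sum_l2^l(y_l+y'_l)=\sum_i(c_i-1)z_i .$$
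The first equation selects an index $i$. The second then has $\binom m{j_i}$ solutions. The third has $c_i$ solutions, one for each ordered pair of nonnegative integers with sum $c_i-1<2^b$. By (9), the system has exactly $n$ solutions.

*Parity.* Let $k_0=m+2b+L$ be the number of variables so far, let $A$ be their sum, and put $a=\lfloor\log_2k_0\rfloor$. Add variables $u_0,\dots,u_a$ and $u'_1,\dots,u'_a$, with the equations
$$A=\sum_{l=0}^a2^lu_l,\qquad u'_l=u_l\quad(1\le l\le a).$$
Each solution extends uniquely. The sum of all its variables is congruent to $A+u_0$ modulo 2, so it is even.

Finally add two more variables $\epsilon_{k-1}$ and $\epsilon_k$, with the equations $\epsilon_{k-1}=1$ and $\epsilon_k=1$. There are still exactly $n$ solutions, and (P) and (iii) hold. The total number of variables is $k=k_0+2a+3=m+O(\sqrt m)$.

*A single equation.* Write the equations as $e_0=\dots=e_J=0$, where each $e_j$ is an affine form with integer coefficients, $e_{J-1}=\epsilon_{k-1}-1$ and $e_J=\epsilon_k-1$. For a sufficiently large integer $Q$, the system is equivalent on $\{0,1\}^k$ to the equation $\sum_jQ^je_j=0$. Write this equation as $w\cdot\epsilon=t$.

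Every variable occurs in some equation, so each $w_v$ is a nonzero polynomial in $Q$. Its degree is at most $J-2$ when $v\le k-2$, whereas $w_{k-1}=Q^{J-1}$ and $w_k=Q^J$. So (i) and (ii) hold for large $Q$. ∎

**Proof of Theorem C.** Take the necklace with the parameters of Lemma 5.1. Its Euler characteristic is $8k$. It has exactly $n$ fiberings by Proposition 3.2. No two are isomorphic, by Proposition 4.1. ∎

## 6. Nonzero signature

We use two known results.

* Endo, Korkmaz, Kotschick, Ozbagci and Stipsicz construct a surface bundle over a surface with signature 4 and a section of self-intersection zero [EKKOS, Theorem 1 and the proof of Theorem 2].
* Baykur and Korkmaz [BK, Theorem 4(i)] prove the following. Given a surface bundle over a surface of genus at least 2 with a section of self-intersection zero, there is one over the surface of genus 2 with the same signature and with such a section.

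Hence there is a surface bundle $p_Z:Z\to\Sigma$ with signature 4 and a section of self-intersection zero. Reversing the orientation of the fibers gives signature $-4$.

**Proof of Theorem D.** Start from the chain of length $k$. In the last piece $X_k$, only the diagonal is used for gluing.

Let $\kappa:\Sigma\to\Sigma$ be a smooth retraction onto a nonseparating simple closed curve, followed by a half-turn of that curve. Then $\kappa$ has degree zero and no fixed points. Its graph is a section of $q_0:X_k\to\Sigma$ that misses the diagonal and has trivial normal bundle.

Take $|j|$ disjoint parallel copies of this section, and choose the tubular neighborhood of the diagonal small enough to miss them. Along each copy, form the fiberwise connected sum with a copy of $Z$ along its section. Orient these copies of $Z$ so that their signature has the sign of $j$. Call the result $E'$.

Each $p_\epsilon$ with $\epsilon_k=0$ extends to a fibering of $E'$, by using $h_k\circ p_Z$ on the new pieces. These $2^{k-1}$ fiberings are distinct: if $\epsilon_v\ne\epsilon'_v$, then the induced homomorphisms have different kernels on the fundamental group of the $v$-th piece.

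The products $X_v$ have signature zero, and the removed disc bundles come in pairs with opposite Euler numbers. Novikov additivity therefore shows that $E'$ has signature $4j$. Finally,
$$\chi(E')=8k-4+|j|\,(\chi(Z)+4).\qquad∎$$

## References

[B] H. Bass, *Covering theory for graphs of groups*, J. Pure Appl. Algebra 89 (1993), 3–47.

[BK] R. İ. Baykur and M. Korkmaz, *Geography of surface bundles over surfaces*, arXiv:2302.06702.

[C] L. Chen, *The number of fiberings of a surface bundle over a surface*, Algebr. Geom. Topol. 18 (2018), 2245–2263; arXiv:1703.06952.

[EKKOS] H. Endo, M. Korkmaz, D. Kotschick, B. Ozbagci and A. Stipsicz, *Commutators, Lefschetz fibrations and the signatures of surface bundles*, Topology 41 (2002), 961–977.

[H] J. A. Hillman, *Four-manifolds, geometries and knots*, Geom. Topol. Monogr. 5, 2002.

[J] F. E. A. Johnson, *A rigidity theorem for group extensions*, Arch. Math. 73 (1999), 81–89.

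[LP] C. Llosa Isenrich and P. Py, *Mapping class groups, multiple Kodaira fibrations, and CAT(0) spaces*, arXiv:2001.03694.

[S] N. Salter, *Surface bundles over surfaces with arbitrarily many fiberings*, Geom. Topol. 19 (2015), 2901–2923; arXiv:1407.2062.

[Se] J.-P. Serre, *Trees*, Springer, 1980.
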